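\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\calo}{\mathcal O}

\begin{document}

\begin{center}
{\LARGE\bf Regular foliations on blow-ups\\[2mm] of Fano manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Touzet conjectured that a regular foliation on a rationally connected
manifold is a smooth fibration with rationally connected fibres.
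We prove this for the blow-up of any Fano threefold of Picard number one
along any smooth centre. We also prove it for iterated point blow-ups
of rationally connected threefolds with nef anticanonical class and,
in every dimension, of Fano manifolds of Picard number one with semistable
tangent bundle. These blow-ups have unbounded Picard number, and their
anticanonical class need not be pseudoeffective.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Regular foliations and rational connectedness}

Let $X$ be a complex projective manifold of dimension $n$. A {\bf regular
foliation} $\F$ on $X$ is a holomorphic subbundle $T_\F\subset T_X$ closed
under the Lie bracket. We always assume $0<\operatorname{rk}T_\F<n$.
Singular foliations exist on every projective manifold of dimension at
least two, but regularity is a severe restriction.

Brunella classified the regular foliations on surfaces \cite{Br}. On a
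rational surface, they are all $\PP^1$-bundles. The following
generalization is due to Touzet (see \cite{Dr}).

\begin{conjecture}\label{conj}
A regular foliation on a rationally connected projective manifold is given
by the fibres of a smooth morphism, and these fibres are rationally connected.
\end{conjecture}

Druel proved the conjecture when $-K_X$ is nef and big \cite{Dr}. In
codimension one, his result was recently extended to foliations with small
singular set \cite{DPPT}. Figueredo proved the conjecture for foliations of
codimension one on threefolds with $-K_X$ nef \cite{Fi}. The analogous question
in positive characteristic is studied in \cite{FMST}.

The results of \cite{Dr,DPPT,Fi} depend on positivity of $-K_X$, which is
quickly lost under blowing up. Let $H$ be the hyperplane class of $\PP^3$,
and $E$ the exceptional divisor of a blow-up $X\to\PP^3$. If the centre is a
smooth intersection of two quintics, then $5H-E$ is nef and
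$-K_X\cdot(5H-E)\cdot H=-5$. If the centre consists of the $27$ intersection
points of three general cubics, then $3H-E$ is nef and
$-K_X\cdot(3H-E)^2=-18$. In neither case is $-K_X$ pseudoeffective.

\subsection{Blow-ups of Fano manifolds}

By a {\bf smooth centre} in a threefold we mean a finite disjoint union of
points and smooth curves. Our main result is the following.

\begin{theorem}\label{main}
Let $Y$ be a smooth Fano threefold of Picard number one, and $X$ the
blow-up of $Y$ along a smooth centre. Then Conjecture \ref{conj} holds for $X$.
\end{theorem}

There is no restriction on the number of components of the centre, on
their degrees and genera, or on their position. Regular foliations do occur
in this class. For instance, the blow-ups of $\PP^3$ in a point, in two skew
lines and in a twisted cubic are $\PP^1$-bundles, and the blow-up in a line is
a $\PP^2$-bundle.

When only points are blown up, we can allow infinitely near points and
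arbitrary dimension.

\begin{theorem}\label{points}
Let $Y$ be one of the following:
\begin{description}
\item[(i)] a smooth rationally connected projective threefold with $-K_Y$ nef;
\item[(ii)] a Fano manifold of dimension $n\geq3$ and Picard number one, with
slope semistable tangent bundle.
\end{description}
Let $X\to Y$ be a composition of $r\geq1$ blow-ups of points, and $\F$ a regular
foliation on $X$. Then $Y$ is a projective space, $r=1$, and $\F$ is the foliation
by lines through the blown-up point. In particular, Conjecture \ref{conj} holds for $X$.
\end{theorem}

\begin{remark}
For Fano manifolds of Picard number one, semistability holds for complete
intersections \cite{PW}, for K\"ahler--Einstein manifolds, and in dimension at
most six \cite{Hw}. It can fail in general \cite{Ka}.
\end{remark}

These theorems do not settle Conjecture \ref{conj}, even in dimension three.
In particular, we do not treat repeated blow-ups of curves which meet
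earlier exceptional divisors.

The main case in both proofs is that of a foliation by curves. If its leaves
are not rational, then its canonical class $L$ is nef. Bott's vanishing theorem
gives relations between $L$ and the Chern classes of $X$
(Section \ref{sec:chern}), and we show that no nef class satisfies them.

For point blow-ups, we combine the Khovanskii--Teissier inequality on $Y$ with
H\"older's inequality for the multiplicities of $L$. This bounds $c_2(Y)$ from
above, contradicting known lower bounds (Section \ref{sec:points}).

For Theorem \ref{main}, the equality $\chi(\calo_X)=1$ turns Bott's relations into
a linear and a quadratic equation for the multiplicities. Together they force
some component of the centre to have large multiplicity. Intersecting $L$ with
lines, we identify this component and bound the remaining multiplicities,
which then violate the same two equations (Section \ref{sec:curves}).
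Foliations of codimension one are treated in Section \ref{sec:codim1}.

Baum--Bott relations are already central to \cite{Br} and \cite{Dr}. The
comparison of a linear with a quadratic equation is the idea behind Noether's
inequality for plane Cremona maps. The exclusion of centres of large
multiplicity by test curves goes back to Fano and Iskovskikh--Manin \cite{IM}.

\section{Chern numbers of a regular foliation}\label{sec:chern}

Throughout this section, $\F$ is a regular foliation on a projective manifold $X$
of dimension $n$. We write $N=T_X/T_\F$ for its normal bundle, $q$ for the rank
of $N$, and $K_\F=\det T_\F^*$ for its canonical bundle.

\subsection{Bott vanishing and rational leaves}

We use two known results.

\begin{theorem}[\cite{Bo}, \cite{BB}]\label{bott}
Every homogeneous polynomial of degree $d>q$ in the Chern classes of $N$, where
$\deg c_j=j$, vanishes in $H^{2d}(X,\C)$. \qed
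\end{theorem}

\begin{theorem}\label{leaves}\leavevmode
\begin{description}
\item[(i)] (\cite{BM}; \cite[Theorems 1 and 2]{KST}) If $T_\F$ is ample on some
irreducible projective curve in $X$, then the leaves of $\F$ are compact and
rationally connected.
\item[(ii)] (\cite[Corollary 2.11]{Ho}) If one leaf of $\F$ is compact and rationally
connected, then $\F$ is given by a smooth morphism with rationally connected fibres. \qed
\end{description}
\end{theorem}

\begin{corollary}\label{nef}
If $\F$ has rank one, then either $K_\F$ is nef, or $\F$ is given by a smooth
morphism with fibre $\PP^1$. \qed
\end{corollary}

\begin{lemma}\label{identities}
Assume that $\F$ has rank one. Put $L=c_1(K_\F)$, $c_j=c_j(X)$ and $P=L+c_1$. Then
\begin{equation}\label{eq:general}
P^n=0,\qquad c_2P^{n-2}=-LP^{n-1}=c_1P^{n-1}.
\end{equation}
If $n=3$, then also
\begin{equation}\label{eq:three}
(c_1^2-c_2)P=c_1c_2-c_3.
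\end{equation}
\end{lemma}

\begin{proof}
From $c(X)=(1-L)c(N)$ we get $c_1(N)=P$ and $c_2=c_2(N)-LP$. By Theorem
\ref{bott}, $P^n=c_2(N)P^{n-2}=0$. This gives \eqref{eq:general}.

For $n=3$ we have $c_3=-Lc_2(N)$, hence
\[
c_1c_2-c_3=Pc_2(N)-c_1LP=-c_1LP.
\]
On the other hand, $c_1^2P=c_1P^2-c_1LP=c_2P-c_1LP$.
\end{proof}

\subsection{The exceptional divisor over a point}

\begin{lemma}\label{rankone}
Let $n\geq3$. Assume that $X$ contains a divisor $E\cong\PP^{n-1}$ with normal
bundle $\calo_E(-1)$. Then $\F$ has rank one.
\end{lemma}

\begin{proof}
Suppose that $q\leq n-2$. Since $c_1(N)^{q+1}=0$ and $q+1\leq\dim E$, the line
bundle $\det N|_E$ is trivial. Consider the natural map $\varphi:T_E\to N|_E$.
Its cokernel is a quotient of $\calo_E(-1)$, so its generic rank is $q$ or $q-1$.

In the first case, $\Lambda^q\varphi$ is a non-zero holomorphic $q$-form on $E$,
which is impossible. In the second case, the cokernel has rank one and therefore
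equals $\calo_E(-1)$. The image of $\varphi$ is then a bundle of rank $q-1$ with
determinant $\calo_E(1)$. This forces $q\geq2$ and produces a non-zero section of
$\Omega_E^{q-1}(1)$. But $H^0(E,\Omega^p_E(1))=0$ for all $p\geq1$.
\end{proof}

\section{Blowing up points}\label{sec:points}

\subsection{An upper bound for the second Chern class}

\begin{proposition}\label{c2bound}
Let $Y$ be a projective manifold of dimension $n\geq3$ with $A=c_1(Y)$ nef, and
$\pi:X\to Y$ a composition of blow-ups of points. Assume that $X$ carries a
regular foliation $\F$ of rank one with $K_\F$ nef. Then there is a nef class $M$
on $Y$ such that
\[
\bigl(c_2(Y)-\gamma A^2\bigr)(M+A)^{n-2}\leq0,
\qquad\text{where }\gamma=\frac{n(n-3)}{2(n-1)^2}.
\]
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_r$ be the total transforms of the exceptional divisors. Then
$(-E_j)^n=-1$. The product of $E_j$ with any other $E_l$, or with a class of
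positive degree pulled back from $Y$, is zero. We omit $\pi^*$ from the notation.
The blow-up formula \cite[\S15.4]{Fu} gives
\[
c_1(X)=A-(n-1)\sum E_j,\qquad
c_2(X)=c_2(Y)+\frac{n(n-3)}2\sum E_j^2.
\]
Consequently,
\begin{equation}\label{eq:pullback}
c_2(X)-\gamma c_1(X)^2=c_2(Y)-\gamma A^2.
\end{equation}

Write $L=c_1(K_\F)=M-\sum k_jE_j$. A general line in the $j$-th exceptional divisor
avoids the images of the later centres, and $L$ has degree $k_j$ on it. Hence
$k_j\geq0$. For a curve $C\subset Y$ with strict transform $\widetilde C$, it follows
that $M\cdot C\geq L\cdot\widetilde C\geq0$. Thus $M$ and $B=M+A$ are nef.

The class $P=L+c_1(X)$ equals $B-\sum x_jE_j$, with $x_j=k_j+n-1$. The relations
$L^n\geq0$ and $P^n=0$ read
\[
M^n\geq\sum k_j^n,\qquad B^n=\sum x_j^n.
\]
For $p=1,2$, the Khovanskii--Teissier inequality \cite[Theorem 1.6.1]{La} and
H\"older's inequality give
\[
\begin{aligned}
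M^pB^{n-p}&\geq(M^n)^{p/n}(B^n)^{1-p/n}\\
&\geq\Bigl(\sum k_j^n\Bigr)^{p/n}\Bigl(\sum x_j^n\Bigr)^{1-p/n}
\geq\sum k_j^px_j^{n-p}.
\end{aligned}
\]
In other words, $LP^{n-1}\geq0$ and $L^2P^{n-2}\geq0$.

Now multiply \eqref{eq:pullback} by $P^{n-2}$, substitute $c_1(X)=P-L$, and apply
\eqref{eq:general}. The result is
\[
\bigl(c_2(Y)-\gamma A^2\bigr)B^{n-2}=-(1-2\gamma)LP^{n-1}-\gamma L^2P^{n-2}.
\]
Since $0\leq\gamma<1/2$, the right-hand side is non-positive.
\end{proof}

\subsection{Proof of Theorem \ref{points}}

By Lemma \ref{rankone}, applied to the last exceptional divisor $E$, the foliation
has rank one. Suppose that $K_\F$ is nef, and take $M$ as in Proposition \ref{c2bound}.

In case (i) we have $\gamma=0$. On a projective threefold with nef anticanonical
class, $c_2$ is non-negative on nef classes \cite{Ou}. Therefore
\[
c_2(Y)(M+A)\geq c_1(Y)c_2(Y)=24\chi(\calo_Y)=24.
\]
In case (ii), $M+A$ is a positive multiple of $A$. Bogomolov's inequality
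\cite[Theorem 7.3.1]{HL} gives
\[
c_2(Y)A^{n-2}\geq\frac{n-1}{2n}A^n>\gamma A^n,
\]
because $(n-1)^3>n^2(n-3)$. Both cases contradict Proposition \ref{c2bound}.

By Corollary \ref{nef}, $\F$ is given by a smooth morphism $f:X\to W$ with fibre
$\PP^1$. The restriction of $f$ to $E\cong\PP^{n-1}$ is non-constant, hence finite
and surjective. So $W$ has Picard number one, and $X$ has Picard number two.
It follows that $r=1$ and that $Y$ has Picard number one. The maps $f$ and $\pi$
contract the two extremal rays of $X$. Both rays are $K_X$-negative, so $X$ is Fano.

By \cite{BCW}, a manifold of dimension at least three and Picard number one whose
blow-up at a point is Fano is a projective space or a quadric. For a quadric,
the second contraction of the blow-up is birational. Hence $Y=\PP^n$, and $f$ is
the projection from the point. \qed

\section{Foliations by curves on blow-ups of Fano threefolds}\label{sec:curves}

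From now on, $Y$ is a smooth Fano threefold of Picard number one, and
$\pi:X\to Y$ is the blow-up along a smooth centre with components $Z_j$.
In this section we prove the following proposition. By Corollary \ref{nef},
it implies Theorem \ref{main} for foliations of rank one.

\begin{proposition}\label{nonef}
There is no regular foliation $\F$ of rank one on $X$ with $K_\F$ nef.
\end{proposition}

\subsection{Intersection numbers}

Let $H$ be the ample generator of $\operatorname{Pic}Y$. Put
\[
A=c_1(Y)=iH,\qquad V=A^3,\qquad e=c_3(Y)=4-b_3(Y)\leq4.
\]
We need the following facts from the classification of Fano threefolds \cite{IP}.
If $i=1$, then $V\leq22$. If $i=2$, then $V\leq40$; when $V>24$, the threefold is an
intersection of two quadrics or the quintic del Pezzo threefold, and is covered
by lines. If $i=3$, then $Y$ is a quadric and $V=54$. The only other case is $i=4$,
where $Y=\PP^3$ and $V=64$.

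Let $E_j$ be the exceptional divisor over $Z_j$. If $Z_j$ is a curve, let $g_j$ be its
genus, and put
\[
\alpha_j=A\cdot Z_j,\qquad \nu_j=\deg N_{Z_j/Y}=\alpha_j+2g_j-2.
\]
The blow-up formulas \cite[\S15.4]{Fu} give $A^2E_j=0$ and
\[
\begin{array}{llll}
AE_j^2=-\alpha_j,&E_j^3=-\nu_j,&c_2(X)E_j=\alpha_j&\text{for a curve},\\
AE_j^2=0,&E_j^3=1,&c_2(X)E_j=0&\text{for a point}.
\end{array}
\]
Moreover, $c_1(X)c_2(X)=24\chi(\calo_X)=24$, and
\begin{align*}
c_1(X)&=A-\sum_{\rm curves}E_j-2\sum_{\rm points}E_j,\\
c_2(X)A&=24+\sum_{\rm curves}\alpha_j,\\
c_3(X)&=e+\sum_{\rm curves}(2-2g_j)+\sum_{\rm points}2.
\end{align*}

\subsection{A Noether-type inequality}

Assume, for a contradiction, that $\F$ is a regular foliation of rank one and that
\[
L=c_1(K_\F)=mH-\sum k_jE_j
\]
is nef. Then $m\geq0$ and $k_j\geq0$. We call $k_j$ the {\bf multiplicity} of $Z_j$.
Put $T=1+m/i$. Then $P=L+c_1(X)=TA-\sum x_jE_j$, where $x_j=k_j+1$ for a curve and
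$x_j=k_j+2$ for a point.

\begin{definition}\label{ab}
To a component of multiplicity $k$ we attach two numbers $a$ and $b$. For a point,
\[
a=4k+6,\qquad b=2k^2+2k-1.
\]
For a curve of genus $g$ and anticanonical degree $\alpha$,
\[
a=2T\alpha-(2g-2)k,\qquad b=ka-(k+1)\alpha-(g-1)(k+2).
\]
\end{definition}

\begin{lemma}\label{relations}
Every $a_j$ is positive, and
\begin{align}
\sum a_j&=(V-24)T-24+e,\label{eq:a}\\
\sum\bigl(b_j+\tfrac32a_j\bigr)&=VT^2-24T.\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
Positivity is clear for points, and for curves with $k=0$. For a curve with $k>0$,
nefness gives
\[
0\leq L^2E=k\bigl(2(T-1)\alpha-k\nu\bigr).
\]
Hence $a=2(T-1)\alpha-k\nu+(k+2)\alpha>0$.

The intersection numbers listed above give
\begin{align*}
c_2(X)P&=24T+\sum_{\rm curves}(T-x_j)\alpha_j,\\
c_1(X)^2P&=VT-\sum_{\rm curves}\bigl((T+x_j)\alpha_j-(2g_j-2)x_j\bigr)-\sum_{\rm points}4x_j,\\
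c_1(X)P^2&=VT^2-\sum_{\rm curves}\bigl(2Tx_j\alpha_j-(2g_j-2)x_j^2\bigr)-\sum_{\rm points}2x_j^2.
\end{align*}
Substituting the first two formulas in \eqref{eq:three}, we obtain \eqref{eq:a}.
Next, $b+\frac32a$ equals $2x^2$ for a point, and
\[
2Tx\alpha-(2g-2)x^2+(T-x)\alpha
\]
for a curve. So \eqref{eq:b} is the relation $c_1(X)P^2=c_2(X)P$ of \eqref{eq:general}.
\end{proof}

If $V\leq24$, the right-hand side of \eqref{eq:a} is negative, which is already a
contradiction. We assume from now on that $V>24$. Then $i\geq2$, and hence
$\alpha_j\geq2$ for every curve.

For a set $J$ of components and a real number $s$, put
\[
\Phi_J(s)=\sum_{Z_j\notin J}(b_j-sa_j).
\]
By Lemma \ref{relations}, this number can be computed from $Y$, $m$, $s$ and the
components in $J$ alone.

\begin{lemma}\label{noether}
Assume that every curve outside $J$ has multiplicity at most $s$, and every point
outside $J$ has multiplicity at most $2s$. Then $\Phi_J(s)\leq0$.
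\end{lemma}

\begin{proof}
For a curve, $ka-b\geq2(k+1)-(k+2)\geq0$. For a point, $\frac k2a-b=k+1>0$.
Since $a_j>0$, each term $b_j-sa_j$ is non-positive.
\end{proof}

In each remaining case we shall find $J$ and $s$ which satisfy the assumption of
Lemma \ref{noether}, but for which $\Phi_J(s)>0$. The bounds on multiplicities
come from lines. If a line $\ell\subset Y$ is not a component of the centre, then
intersecting $L$ with its strict transform gives
\begin{equation}\label{eq:line}
\sum_jk_j\operatorname{length}(\ell\cap Z_j)\leq m.
\end{equation}
The components are disjoint, so \eqref{eq:line} applies to every line which meets
some $Z_j$ without being equal to it. We call $\ell$ a {\bf bisecant}, respectively a
{\bf trisecant}, of $Z_j$ if $\ell\cap Z_j$ is finite of length at least two,
respectively three.

\subsection{Index two}

Let $i=2$. We claim that $k_j\leq m$ for all $j$. For a point, this follows from
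\eqref{eq:line}, because lines cover $Y$. For a curve $Z_j$, choose an irreducible
curve $C$ which is disjoint from $Z_j$ and is not a line. The union of the lines
meeting $C$ contains a surface. This surface is ample, so it meets $Z_j$. Thus
some line different from $Z_j$ meets $Z_j$, and the claim follows.

Take $J=\varnothing$ and $s=m$. We have $m+\frac32<2T$ and
$0\leq\sum a_j\leq(V-24)T-20$. Therefore
\[
\Phi_\varnothing(m)=VT^2-24T-\bigl(m+\tfrac32\bigr)\sum a_j\geq(48-V)T^2+16T>0.
\]

\subsection{The quadric}

Let $Y\subset\PP^4$ be a quadric. For $p\in Y$, the tangent hyperplane $\mathbb T_p$
cuts out on $Y$ the union of the lines through $p$.

\begin{lemma}\label{quadric}
A smooth irreducible curve $\Gamma\subset Y$ of degree at least three has a bisecant
contained in $Y$.
\end{lemma}

\begin{proof}
Fix $p\in\Gamma$. If $\mathbb T_p$ contains another point of $\Gamma$, join that point
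to $p$. Otherwise $\mathbb T_p$ meets $\Gamma$ at $p$ with multiplicity at least three.
Let $\beta$ be the bilinear form defining $Y$, and $u(z)\in\C^5$ a lift of a local
parametrization of $\Gamma$ at $p$. Differentiating $\beta(u,u)=0$ twice gives
\[
\beta(u(0),u(z))=-\tfrac12\beta(u'(0),u'(0))z^2+O(z^3).
\]
Hence $\beta(u'(0),u'(0))=0$, and the tangent line to $\Gamma$ at $p$ lies in $Y$.
\end{proof}

Lemma \ref{relations} now reads
\[
\sum a_j=10m+10,\qquad\sum b_j=6m^2+13m+15.
\]
All points have multiplicity at most $m$. If all curves have multiplicity at most
$m/2$, we are done, because
\[
\Phi_\varnothing(m/2)=m^2+8m+15>0.
\]

Otherwise, some curve $\Gamma$ of the centre has multiplicity $k>m/2$. By
\eqref{eq:line} and Lemma \ref{quadric}, it is a line or a conic. Every point
$p\in Y\setminus\Gamma$ lies on a line in $Y$ meeting $\Gamma$, since $\mathbb T_p$ meets
$\Gamma$. Hence $s=m-k$ satisfies $0\leq s<m/2$, and all other multiplicities are at
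most $s$. For $J=\{\Gamma\}$ we obtain
\[
\begin{array}{l|l|l|l}
\Gamma&a&b&\Phi_J(s)\\ \hline
\text{line}&2m+2k+6&2mk+2k^2+4k-1&2m^2-4s^2+9m+16\\
\text{conic}&4m+2k+12&4mk+2k^2+7k-4&4ks+6m+9s+19
\end{array}
\]
Both values of $\Phi_J(s)$ are positive.

\subsection{Projective space}

Let $Y=\PP^3$. We recall a classical fact.

\begin{lemma}\label{trisecant}
A smooth irreducible curve $\Gamma\subset\PP^3$ without trisecants is a line, a conic,
a twisted cubic or an elliptic quartic. In the last two cases, every point outside
$\Gamma$ lies on a bisecant.
\end{lemma}

\begin{proof}
Let $\Gamma$ have degree $\delta\geq3$ and genus $g$. It is not a plane curve, and the
projection from one of its points embeds it in $\PP^2$ with degree $\delta-1$. So
$g=(\delta-2)(\delta-3)/2$. Castelnuovo's bound $g\leq(\delta-2)^2/4$ leaves only
$(\delta,g)=(3,0)$ and $(4,1)$. The projection from an outside point lying on no
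bisecant would embed $\Gamma$ as a plane curve of degree $\delta$, which has a different genus.
\end{proof}

Lemma \ref{relations} reads
\[
\sum a_j=10m+20,\qquad\sum b_j=4m^2+11m+10.
\]
For the four curves of Lemma \ref{trisecant}, Definition \ref{ab} gives
\[
\begin{array}{l|l|l}
&a&b\\ \hline
\text{line}&2m+2k+8&2mk+2k^2+5k-2\\
\text{conic}&4m+2k+16&4mk+2k^2+9k-6\\
\text{twisted cubic}&6m+2k+24&6mk+2k^2+13k-10\\
\text{elliptic quartic}&8m+32&8mk+16k-16
\end{array}
\]
We have $\Phi_\varnothing(m/3)=(2m^2+13m+30)/3>0$. By Lemma \ref{noether}, the centre
therefore has a component $\Gamma$ which is either a point of multiplicity $k>2m/3$,
or a curve of multiplicity $k>m/3$. Such a curve has no trisecants, by
\eqref{eq:line}. In Cases 1--4 below, $J=\{\Gamma\}$.

\medskip\noindent{\bf Case 1: $\Gamma$ is a point.}
Put $s=m-k$. The lines through $\Gamma$ show that $s\geq0$ and that all other
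multiplicities are at most $s$. Since $s<m/3$,
\[
\Phi_J(s)=2m^2-2ms-6s^2+9m-12s+11>0.
\]

\noindent{\bf Case 2: $\Gamma$ is a twisted cubic or an elliptic quartic.}
Put $s=m-2k$. The bisecants of Lemma \ref{trisecant} show that $s\geq0$ and that
all other multiplicities are at most $s$. For the two curves, $\Phi_J(s)$ equals
\[
k(m+3s)+\tfrac12(9m+21s)+20\qquad\text{and}\qquad2ms+3m+20s+26
\]
respectively. Both numbers are positive.

\medskip\noindent{\bf Case 3: $\Gamma$ is a conic.}
Then $k\leq m/2$. Put $s=(m-k)/2$. Every point of the centre has multiplicity at
most $m-k=2s$. Every other curve of the centre meets the plane of $\Gamma$, and hence
meets a bisecant of $\Gamma$. Its multiplicity is at most $m-2k$, which is less than $s$
because $k>m/3$. We get
\[
\Phi_J(s)=m^2-3k^2+9m-7k+16>0.
\]

\noindent{\bf Case 4: $\Gamma$ is a line, and all other lines of the centre have
multiplicity at most $(m-k)/2$.}
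Put $s=(m-k)/2\geq0$. Points have multiplicity at most $2s$. A curve of the centre
of degree at least two meets a plane through $\Gamma$ in a finite scheme of length at
least two. So it has a bisecant meeting $\Gamma$, and its multiplicity is at most $s$.
We get
\[
\Phi_J(s)=3k(m-k)+5m+k+12>0.
\]

\noindent{\bf Case 5: $\Gamma$ is a line, and the centre contains a second line $\Gamma'$
of multiplicity $k'>(m-k)/2$.}
Put $J=\{\Gamma,\Gamma'\}$ and $s=m-k-k'$. Every point of $\PP^3$ lies on a line meeting
both $\Gamma$ and $\Gamma'$. Hence $s\geq0$, and all other multiplicities are at most $s$.
Since $s<m/2$,
\[
\Phi_J(s)=2s(m-2s)+4kk'+6m+s+14>0.
\]

Each case contradicts Lemma \ref{noether}. This completes the proof of
Proposition \ref{nonef}. \qed

\section{Foliations of codimension one}\label{sec:codim1}

We keep the notation for $Y$, $X$ and the centre from Section \ref{sec:curves}.
The following proposition finishes the proof of Theorem \ref{main}.

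\begin{proposition}
Let $\F$ be a regular foliation of rank two on $X$. Then $Y=\PP^3$, and $\F$ is induced
by a pencil of planes. It is given by a smooth morphism with rational fibres.
\end{proposition}

\begin{proof}
By Lemma \ref{rankone}, all components of the centre are curves. Write
\[
P=c_1(N)=dH-\sum x_jE_j,\qquad t=d/i.
\]
The surjection $T_X\to N$ defines a non-zero section of $\Omega^1_Y(dH)$ outside the
centre, which extends to $Y$. Since $Y$ is rationally connected, $d\geq1$. If $Y$ is a
quadric or $\PP^3$, then $H^0(Y,\Omega_Y^1(H))=0$, and so $d\geq2$.

By Theorem \ref{bott}, $P^2=0$. Intersecting with $A$ and with $E_j$ gives
\begin{equation}\label{eq:square}
\sum x_j^2\alpha_j=t^2V,\qquad x_j(2t\alpha_j-x_j\nu_j)=0.
\end{equation}
From $c(X)=c(T_\F)(1+P)$ and $P^2=0$ we get $c_3(X)=c_2(X)P$, that is,
\begin{equation}\label{eq:euler}
e-24t=\sum\lambda_j,\qquad\text{where }\lambda_j=(t-x_j)\alpha_j+2g_j-2.
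\end{equation}

We claim that $\lambda_j\geq0$ whenever $x_j\leq0$. For $x_j<0$ this is clear, because
$t\alpha_j$ and $-x_j\alpha_j$ are positive integers. Let $x_j=0$, so that $N$ has degree
zero on the fibres of $E_j\to Z_j$. The map $T_{E_j}\to N|_{E_j}$ is non-zero, since
otherwise $N|_{E_j}$ would be the normal bundle of $E_j$. It vanishes on $T_{E_j/Z_j}$,
which has degree two on the fibres. So it descends to a non-zero map
$T_{Z_j}\to\calo_{Z_j}(dH)$. This gives $t\alpha_j\geq2-2g_j$, as claimed.

For $x_j>0$ we use the inequality
\begin{equation}\label{eq:amgm}
t-x_j\geq-\frac{x_j^2}{4t},
\end{equation}
in which equality holds only for $x_j=2t$. Let $r_0$ be the number of rational
components with $x_j>0$. For such a component, \eqref{eq:square} gives $\alpha_j\geq3$
and $x_j=2t\alpha_j/(\alpha_j-2)$. In particular, \eqref{eq:amgm} is strict for it, and
\[
\frac{x_j^2\alpha_j}{t^2}=\frac{4\alpha_j^3}{(\alpha_j-2)^2}\geq54,
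\]
because $4\alpha^3-54(\alpha-2)^2=2(\alpha-6)^2(2\alpha-3)$. As $V\leq64$, the first
equation of \eqref{eq:square} shows that $r_0\leq1$.

Combining \eqref{eq:square}, \eqref{eq:euler} and \eqref{eq:amgm}, we obtain
\[
(24-V/4)\,t\leq e+2r_0\leq4+2r_0,
\]
where the first inequality is strict if $r_0=1$. Thus $(24-V/4)t<6$ in all cases.

If $i\leq2$, then $V\leq40$ and $t\geq1/2$, so $(24-V/4)t\geq7$. If $i=3$, then $V=54$ and
$t\geq2/3$, with the same result. Hence $Y=\PP^3$. Here $(24-V/4)t=2d$, and so $d=2$.

A section of $\Omega^1_{\PP^3}(2)$ corresponds to a skew form on $\C^4$. A form of rank
four gives a contact structure, which is not integrable. So the rank is two, and
$\F$ is induced by a pencil of planes. The strict transform of a general plane of
the pencil is an irreducible invariant surface. Since $\F$ is regular, this surface
is a compact leaf, and it is rational. Theorem \ref{leaves}\,(ii) now applies.
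\end{proof}

\end{document}
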